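# A short proof of the Herman–Strohmer stability theorem for perturbed basis pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herman and Strohmer proved that basis pursuit is stable when both the observations and the sensing matrix are perturbed. We give a short, self-contained proof. The known arguments decompose the tail of the error into sparse vectors. Ours leaves the tail whole, and bounds the error by applying the restricted isometry property to a single set of at most $2K$ columns. It gives smaller constants than the original theorem, under a weaker hypothesis. Without a matrix perturbation, it is a half-page proof of Cai and Zhang's sharp sufficient condition $\delta_{2K}<1/\sqrt2$.

## 1. The theorem

Vectors and matrices are complex, and $\|\cdot\|$ is the Euclidean or spectral norm. For an index set $U$, the vector $h_U$ agrees with $h$ on $U$ and vanishes elsewhere, and $Y_U$ is the submatrix of $Y$ with columns in $U$. Put

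$$
\|Y\|^{(k)}=\max_{|U|\le k}\|Y_U\|,\qquad \delta_k(Y)=\max_{|U|\le k}\|I-Y_U^*Y_U\|.
$$

Since $I-Y_U^*Y_U$ is Hermitian, $\delta_k(Y)$ is the usual restricted isometry (RIP) constant: the least $\delta\ge0$ such that $(1-\delta)\|u\|^2\le\|Yu\|^2\le(1+\delta)\|u\|^2$ for all $k$-sparse $u$.

The setting of Herman and Strohmer [1] is as follows. Let $A\in\mathbb C^{m\times n}$, $1\le K\le n$ and $b=Ax\ne0$, and write $\delta_k=\delta_k(A)$. We are given $\hat A=A+E$ and $\hat b=b+e$, where

$$
\|E\|\le\varepsilon_A\|A\|,\qquad \|E\|^{(k)}\le\varepsilon_A^{(k)}\|A\|^{(k)}\quad(k=K,2K),\qquad \|e\|\le\varepsilon_b\|b\|.
$$

Let $x_K$ keep $K$ largest entries of $x$ and set the others to zero. Throughout, "largest" refers to modulus, and ties are broken arbitrarily. Define

$$
r=\frac{\|x-x_K\|}{\|x_K\|},\qquad s=\frac{\|x-x_K\|_1}{\|x_K\|},\qquad \kappa=\frac{\sqrt{1+\delta_K}}{\sqrt{1-\delta_K}},\qquad \alpha=\frac{\|A\|}{\sqrt{1-\delta_K}},
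$$

$$
d=(1+\delta_{2K})\big(1+\varepsilon_A^{(2K)}\big)^2-1,\qquad D=1-\kappa\Big(r+\frac{s}{\sqrt K}\Big).
$$

Since $\delta_K\le\delta_{2K}\le d$, these are well defined when $d<1$.

**Theorem.** *Suppose that $d<1/\sqrt2$ and $D>0$, and set*

$$
\eta=\Big(\frac{\varepsilon_A^{(K)}\kappa+\varepsilon_A\alpha r}{D}+\varepsilon_b\Big)\|b\|.
$$

*Then every minimizer $z^\star$ of $\|z\|_1$ subject to $\|\hat Az-\hat b\|\le\eta$ satisfies*

$$
\|z^\star-x\|\le\frac{2}{1-\sqrt2\,d}\cdot\frac{\|x-x_K\|_1}{\sqrt K}+\frac{2\sqrt2\sqrt{1+d}}{1-\sqrt2\,d}\,\eta. \tag{1}
$$

This contains the main theorem of [1] (Theorem 2 there) at full strength. In our notation, that theorem assumes $d<\sqrt2-1$ and $D>0$, uses the same $\eta$, and has the two coefficients

$$
C_0=\frac{2\big(1+(\sqrt2-1)d\big)}{1-(\sqrt2+1)d},\qquad C_1=\frac{4\sqrt{1+d}}{1-(\sqrt2+1)d}.
$$

The numerators in (1) are no larger than these, and the denominators are no smaller. In the example $\delta_{2K}=0.1$, $\varepsilon_A^{(2K)}=0.05$ of [1], the coefficients drop from $4.47$ and $9.06$ to $2.86$ and $4.46$.

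## 2. Previous work and what is new

Herman and Strohmer check that $\delta_{2K}(\hat A)\le d$ and that $x$ is feasible. For the main step, which passes from the RIP to an error bound, they refer to Candès's proof [2] with $\hat A$ in place of $A$. There are two established methods for this step.

**Block decomposition** (Candès, Romberg and Tao [3]; Candès [2]). One sorts the tail of the error, cuts it into blocks of size $K$, bounds each block by its predecessor, and sums a restricted orthogonality inequality over the blocks. In [2] this requires $\delta_{2K}<\sqrt2-1$. The method is still used in 2026 accounts such as [4, §15.3] and [5, Proposition 5.6]. Its shortest textbook form [6, Theorem 6.9] assumes $\delta_{2K}<1/3$, which does not cover the range of [1].

**Convex decomposition** (Cai and Zhang [7]; see also Xu and Xu [8]). One proves by induction that a vector with suitable $\ell_1$ and $\ell_\infty$ bounds is a convex combination of sparse vectors. The pieces are then inserted into a quadratic identity with two tuned parameters. This gives stable recovery for $\delta_{2K}<1/\sqrt2$ [7, Theorem 2.1, stated over $\mathbb R$]. That threshold cannot be raised uniformly in $K$ (Davies and Gribonval [9]). It has since been carried over to structured sparsity [10], the robust null space property [11] and the LASSO [12].

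**What is new** is the proof of the main step in Section 3, which uses neither decomposition. If $u$ is the head of the error and $B$ is the decoding matrix, we choose the second set of $K$ indices from the largest entries of $u-B^*Bu$, rather than from those of the error. This one set controls the whole tail. I have not found this argument in the literature.

The threshold $1/\sqrt2$ and the form of the noise coefficient in (1) are those of [7], and I do not claim them as new. The proof below does not rely on any of the cited results.

## 3. The recovery inequality

**Proposition.** *Suppose that $\delta_{2K}(B)\le\delta$ and $\|z\|_1\le\|x\|_1$. Put $h=z-x$ and $\sigma=\|x-x_K\|_1$. If $\delta<1/\sqrt2$, then*

$$
(1-\sqrt2\,\delta)\,\|h\|\le\frac{2\sigma}{\sqrt K}+\sqrt{2(1+\delta)}\,\|Bh\|.
$$

**Proof.** Let $T$ index $K$ largest entries of $h$, and set

$$
u=h_T,\qquad v=h-u,\qquad t=\|u\|+\frac{2\sigma}{\sqrt K},\qquad R=\sqrt{\|u\|^2+t^2}.
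$$

*The tail.* If $J$ is the set of $K$ indices kept in $x_K$, then

$$
\|x_J\|_1+\sigma\ \ge\ \|x+h\|_1\ \ge\ \|x_J\|_1-\|h_J\|_1+\|h_{J^c}\|_1-\sigma .
$$

By the choice of $T$, this gives $\|v\|_1\le\|h_{J^c}\|_1\le\|h_J\|_1+2\sigma\le\sqrt K\|u\|+2\sigma$. The choice of $T$ also gives $\|v\|_\infty\le\|u\|/\sqrt K$. Thus

$$
\|v\|_1\le t\sqrt K,\qquad \|v\|_\infty\le t/\sqrt K. \tag{2}
$$

In particular $\|v\|^2\le\|v\|_1\|v\|_\infty\le t^2$, so $\|h\|\le R$.

*The head.* Let $g=u-B^*Bu$. Let $S$ index $K$ largest entries of $g$ outside $T$, or all entries outside $T$ if fewer than $K$ remain. Put $U=T\cup S$. Since $u$ is supported in $U$ and $\|I-B_U^*B_U\|\le\delta$,

$$
\|g_U\|\le\delta\|u\|,\qquad \|Bu\|\le\sqrt{1+\delta}\,\|u\|. \tag{3}
$$

Under the constraints (2), the sum $\sum_i|g_i||v_i|$ is greatest when $v$ has modulus $t/\sqrt K$ on $S$ and vanishes elsewhere. Explicitly, let $\mu=\|g_{U^c}\|_\infty$, so that $|g_i|\ge\mu$ on $S$, and $\mu=0$ if $|S|<K$. Then

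$$
|\langle g,v\rangle|\ \le\ \sum_{i\in S}(|g_i|-\mu)|v_i|+\mu\|v\|_1\ \le\ \frac{t}{\sqrt K}\|g_S\|_1\ \le\ t\|g_S\|. \tag{4}
$$

By Cauchy–Schwarz, $|\langle g,h\rangle|\le\|u\|\|g_T\|+t\|g_S\|\le R\|g_U\|$. Now

$$
\|u\|^2=\langle u,h\rangle=\langle g,h\rangle+\langle Bu,Bh\rangle ,
$$

so (3) gives

$$
\|u\|\le\delta R+\sqrt{1+\delta}\,\|Bh\|. \tag{5}
$$

Here we divided by $\|u\|$. If $u=0$, then (5) is trivial.

*Conclusion.* By the triangle inequality in $\mathbb R^2$ and then (5),

$$
R\ \le\ \sqrt2\,\|u\|+\frac{2\sigma}{\sqrt K}\ \le\ \sqrt2\,\delta R+\sqrt{2(1+\delta)}\,\|Bh\|+\frac{2\sigma}{\sqrt K}.
$$

Rearrange and use $\|h\|\le R$. ∎

## 4. Proof of the theorem

As in [1], it remains to check that $\hat A$ has the RIP and that $x$ is feasible. We prove both directly.

**The RIP constant of $\hat A$.** Write $\varepsilon=\varepsilon_A^{(2K)}$. For $|U|\le2K$ we have $\|A_U\|\le\sqrt{1+\delta_{2K}}$ and $\|E_U\|\le\varepsilon\sqrt{1+\delta_{2K}}$. Expanding $\hat A_U^*\hat A_U$ gives

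$$
\|I-\hat A_U^*\hat A_U\|\le\delta_{2K}+2\|A_U\|\|E_U\|+\|E_U\|^2\le\delta_{2K}+(1+\delta_{2K})(2\varepsilon+\varepsilon^2)=d .
$$

Hence $\delta_{2K}(\hat A)\le d$.

**Feasibility of $x$.** Let $w=x-x_K$ and $f=A^*Aw$, and let $Q$ index $K$ largest entries of $f$. Outside $Q$ we have $|f_i|\le\|f_Q\|/\sqrt K$, so

$$
\|Aw\|^2=\langle f,w\rangle\le\|f_Q\|\Big(\|w\|+\frac{\|w\|_1}{\sqrt K}\Big)=\|f_Q\|\Big(r+\frac{s}{\sqrt K}\Big)\|x_K\|.
$$

Also $\|f_Q\|=\|A_Q^*Aw\|\le\sqrt{1+\delta_K}\,\|Aw\|$. Therefore

$$
\|Aw\|\le\sqrt{1+\delta_K}\Big(r+\frac{s}{\sqrt K}\Big)\|x_K\|, \tag{6}
$$

and so $\|b\|\ge\|Ax_K\|-\|Aw\|\ge\sqrt{1-\delta_K}\,D\,\|x_K\|$. It follows that

$$
\|Ex\|\le\|Ex_K\|+\|Ew\|\le\Big(\varepsilon_A^{(K)}\sqrt{1+\delta_K}+\varepsilon_A\|A\|\,r\Big)\|x_K\|\le\frac{\varepsilon_A^{(K)}\kappa+\varepsilon_A\alpha r}{D}\,\|b\|.
$$

Thus $\|\hat Ax-\hat b\|=\|Ex-e\|\le\eta$.

**The error bound.** Since $x$ is feasible and $z^\star$ is a minimizer, $\|z^\star\|_1\le\|x\|_1$ and $\|\hat A(z^\star-x)\|\le2\eta$. The Proposition with $B=\hat A$ and $\delta=d$ gives (1). ∎

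## 5. Comparison and credit

Each of the three methods needs the two checks of Section 4 and the $\ell_1$ comparison at the start of Section 3. The table compares the remaining work.

| | Blocks [2], as used in [1] | Convex decomposition [7] | This paper |
|---|---|---|---|
| Tail of the error | sorted and cut into blocks | written as an average of sparse vectors | left whole |
| Auxiliary tools | block summation estimate; restricted orthogonality lemma | inductive polytope lemma; quadratic identity with tuned parameters | the one-line inequality (4) |
| RIP applied to | each block, paired with parts of the head | each piece, combined with the head | one index set $U$ |
| Range of $\delta_{2K}(B)$ | below $\sqrt2-1$ | below $1/\sqrt2$ | below $1/\sqrt2$ |

The individual ingredients are known.

- The $\ell_1$ comparison is the standard cone constraint [2, 3].
- Taking $T$ from the largest entries of $h$, and describing the tail by the two bounds (2), follows [7].
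- Inequality (4) is the discrete bathtub principle. It can be viewed as the dual form of the polytope lemma of [7, 8]. We need it for only one linear functional, so no decomposition has to be constructed.
- The first estimate in (3) is standard in the analysis of iterative hard thresholding [6, Lemma 6.16].
- Inequality (6) is due to Gilbert, Strauss, Tropp and Vershynin [13]. It is quoted without proof in [1].

The contribution is the observation that (3) and (4), applied to the same vector $g$, already give the sharp threshold.
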